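\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sD}{\mathcal D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{A modified log-Sobolev inequality implies\\ the existence of the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
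We show that a symmetric Markov process on a compact space has a heat kernel whenever it satisfies a modified log-Sobolev inequality with subexponential defect, and that this growth condition is sharp. The criterion is stable under bounded perturbations, whereas the existence of the heat kernel itself turns out to be unstable. For processes that jump along the coordinate axes we obtain necessary and sufficient conditions, without any scaling assumption. The criterion is proved by combining reversibility with an extremal choice of partitions of unity.
\end{abstract}

\section{Introduction}
The heat kernel of a symmetric Markov process is the density of its transition function with respect to the symmetrizing measure. Its existence underlies much of the potential theory of the process; see \cite[\S 4.2]{FOT}. When the coefficients are merely measurable, existence is usually proved together with boundedness, by means of a Nash inequality or a log-Sobolev inequality \cite{CKS,DS}.

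Such inequalities are useful because they survive bounded perturbations of the Dirichlet form. Stability in this sense has been established for many finer properties, including the elliptic Harnack inequality for diffusions \cite{BM} and two-sided heat kernel bounds for jump processes \cite{CKW}; see \cite{EB,Mur} for recent progress. It fails for the Liouville property \cite{Lyo} and for mixing times \cite{DP,HK}. The methods behind the positive results do not reach processes with unbounded heat kernels. For these, existence is already a difficulty when the jumping measure is singular, as it is for the anisotropic processes studied in \cite{Xu,KKK}.

This leaves two questions which, to our knowledge, have not been answered. Is the existence of the heat kernel stable? And how weak can a stable condition that guarantees it be? We answer the first in the negative. For the second, we find the optimal condition in the scale of modified log-Sobolev inequalities. As an application, we determine exactly when bounded and one-sided perturbations of a process with independent unimodal coordinates have heat kernels (see Theorem \ref{t:axes}).

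\subsection{Framework and results}
Let $M$ be a compact metric space and let $\mu$ be a Borel probability measure with full support. By a \emph{Dirichlet form} we always mean a regular symmetric Dirichlet form $(\sE,\sF)$ on $L^2(M,\mu)$ without killing. Thus $1\in\sF$, and by \cite[Theorem 3.2.1]{FOT},
\[
\sE(f,f)=\sE^c(f,f)+\frac12\int (f(x)-f(y))^2\,J(dx,dy),\qquad f\in\sF\cap C(M),
\]
where $\sE^c$ is strongly local and $J$ is the \emph{jumping measure}. The associated semigroup $(P_t)$ satisfies $P_t1=1$. Let $Q_t$ be the law of $(X_0,X_t)$ for the associated process started from $\mu$, so that $Q_t(A\times B)=\langle\one_A,P_t\one_B\rangle$. We say that the form \emph{admits a heat kernel} if $Q_t\ll\mu\otimes\mu$ for every $t>0$.

For a bounded function $f\ge0$, set $\Ent(f)=\mu(f\log f)-\mu(f)\log\mu(f)$.

\begin{definition}
Let $\beta:(0,\infty)\to[1,\infty)$. The form satisfies the \emph{modified log-Sobolev inequality with defect $\beta$} if
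\begin{equation}\label{MLS}\tag{$\operatorname{MLS}(\beta)$}
\Ent(f)\le r\,\sE(f,\log f)+\beta(r)\,\mu(f)
\end{equation}
for all $r>0$ and all strictly positive $f\in\sF\cap C(M)$. We set
\[
T(\beta)=\limsup_{r\downarrow0}\,r\log\beta(r).
\]
\end{definition}
Only small values of $r$ matter, since $\sE(f,\log f)\ge0$. We refer to \cite{Wu,BT} for the inequality without defect. Our main result is the following.

\begin{theorem}\label{t:main}
\begin{enumerate}[(a)]
\item Let $(\sE,\sF)$ satisfy \ref{MLS}. Then for every $t>T(\beta)$, the measure $Q_t$ has a density $p_t$ with respect to $\mu\otimes\mu$, and $\iint p_t\log p_t\,d\mu\,d\mu<\infty$.
\item For every $T\in(0,\infty)$ there is a Dirichlet form that satisfies \ref{MLS} with $T(\beta)=T$, and for which $Q_t\perp\mu\otimes\mu$ for all $t\le T$.
\end{enumerate}
\end{theorem}

We say that $(\widetilde\sE,\widetilde\sF)$ \emph{dominates} $(\sE,\sF)$ if $\widetilde\sF\subset\sF$ and there is $c>0$ such that $\widetilde J\ge cJ$ and $\widetilde\sE^c\ge c\,\sE^c$ on $\widetilde\sF\cap C(M)$. By the chain rule,
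\begin{equation}\label{e:chain}
\sE(f,\log f)=4\sE^c(\sqrt f,\sqrt f)+\frac12\int(f(x)-f(y))\log\frac{f(x)}{f(y)}\,J(dx,dy).
\end{equation}
Hence a dominating form inherits \ref{MLS} with defect $r\mapsto\beta(cr)$, and we obtain a stable criterion.

\begin{corollary}\label{c:stable}
If $(\sE,\sF)$ satisfies \ref{MLS} with $T(\beta)=0$, then every Dirichlet form that dominates it admits a heat kernel.
\end{corollary}

No stable criterion can be necessary as well as sufficient. Indeed, an arbitrarily small relative increase of the jump rates may destroy the heat kernel. Below, $\bT=\bR/\bZ$ carries Lebesgue measure.

\begin{theorem}\label{t:unstable}
There are pure jump Dirichlet forms $(\sE^\theta,\sF)$, $\theta>0$, on $L^2(\bT)$, with jumping measures $J_0+\theta J_1$ and with the Lipschitz functions as a core, such that:
\begin{enumerate}[(a)]
\item if $\theta<1$, then $\sE^\theta$ admits a heat kernel;
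\item if $\theta\ge1$, then $Q_t\perp\mu\otimes\mu$ for all $t>0$.
\end{enumerate}
The same dichotomy holds for a family $\sE_0+\theta\sE_1$ of strongly local Dirichlet forms on a compact metric space.
\end{theorem}

We turn to processes on $\bT^d$ that jump along the axes. Let $\nu\ge0$ be an even function on $\bR\setminus\{0\}$, non-increasing on $(0,\infty)$, with $0<\int(1\wedge z^2)\nu(z)\,dz<\infty$. Define $\psi(\xi)=\int(1-\cos\xi z)\nu(z)\,dz$, and define the measure $J_\nu$ by
\[
\int F\,dJ_\nu=\sum_{i=1}^d\int_{\bT^d}\int_\bR F(x,x+ze_i)\,\nu(z)\,dz\,dx .
\]
For a symmetric Borel function $a$ bounded between two positive constants, let $\sE_a$ be the pure jump form with jumping measure $aJ_\nu$, defined on all $L^2$ functions of finite energy. Mollification shows that $\sE_a$ is regular.

\begin{theorem}\label{t:axes}
Let $d\ge2$.
\begin{enumerate}[(a)]
\item The form $\sE_a$ admits a heat kernel if and only if $\int\nu(z)\,dz=\infty$.
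\item Every Dirichlet form on $L^2(\bT^d)$ with $J\ge J_\nu$ admits a heat kernel if and only if
\begin{equation}\label{e:loglog}
\lim_{\xi\to\infty}\frac{\psi(\xi)}{\log\log\xi}=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item For $\nu(z)=|z|^{-1-\alpha}$, the heat kernel of $\sE_a$ on $\bR^d$ was constructed and estimated in \cite{Xu,KKK}. For $a=1$, the heat kernel is bounded at all times exactly under the Hartman--Wintner condition $\psi(\xi)/\log\xi\to\infty$; see \cite{HW,KS}. If $\psi(\xi)=o(\log\xi)$, then testing on bump functions shows that the ordinary log-Sobolev inequality fails, even with a defect. Theorem \ref{t:axes} covers this range. We do not know whether the existence of a density is preserved by bounded perturbations of an \emph{arbitrary} symmetric L\'evy process.
\item The closest precedent for Theorem \ref{t:unstable} is the work of Hermon and Kozma \cite{HK} on finite graphs whose mixing time is sensitive to the edge weights from every starting point. Their graphs could presumably serve as the factors in our product construction. We use a different chain, which has an explicit threshold and allows a short proof.
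\end{enumerate}
\end{remark}

The classical use of an inequality like \ref{MLS}, as in \cite{DS}, is to derive one differential inequality for the solution issued from a point. For monotone $\beta$ this requires $\int_0^1\log\beta(r)\,dr<\infty$, which is too strong to give \eqref{e:loglog}. We work instead with the mutual information of $X_0$ and $X_t$. At each time scale we select a partition of unity that carries all the information which decays slowly. Reversibility moves this partition from one end of the time interval to the other, and the result is a triangular system of linear differential inequalities. The device of testing a near extremizer against its join with an arbitrary competitor is adapted from additive combinatorics \cite{Pet,GGMT}.

\begin{notation}
The following conventions are in force.
\begin{enumerate}[(a)]
\item We write $\mu(f)=\int f\,d\mu$ and $\langle f,g\rangle=\mu(fg)$. For measures, $\|\cdot\|$ is the total variation distance. The letters $c,C$ denote positive constants that may change from line to line.
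\item The \emph{product} of a sequence of Dirichlet forms is the form of the process with independent coordinates. It is the sum of the forms acting on the separate coordinates, and the finite sums of finite products of continuous functions from their domains form a core.
\item We use the monotone convergence theorem for forms \cite{Sim}: if closed forms increase to a densely defined form, then the limit is closed on the set where it is finite, and the semigroups converge strongly.
\end{enumerate}
\end{notation}

\section{Proof of the main theorem}
We set up the entropy of partitions of unity in \S\ref{s:part} and select the extremal partitions in \S\ref{s:extr}. Theorem \ref{t:main} is then proved in \S\ref{s:exist}.

\subsection{Partitions of unity}\label{s:part}
Let $\sF_+$ be the set of positive $f\in\sF$ such that $f$ and $1/f$ are bounded. It is closed under products, and $\log f\in\sF$ for $f\in\sF_+$.

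The inequality \ref{MLS} extends to $\sF_+$. To see this, let $c\le f\le C$ and choose continuous $f_n$ converging to $f$ in $\sF$. Truncation does not increase the energy, so we may assume that $c\le f_n\le C$. Then $\log f_n$ is bounded in $\sF$ and converges in $L^2$, hence weakly in $\sF$, to $\log f$. Therefore $\sE(f_n,\log f_n)\to\sE(f,\log f)$, and the other terms converge as well.

If $f$ is measurable and $c\le f\le C$, then $s\mapsto P_sf$ is continuous in $L^2$ on $[0,\infty)$ and continuously differentiable on $(0,\infty)$, and $P_sf\in\sF_+$ for $s>0$. It follows that
\begin{equation}\label{e:deriv}
\frac{d}{ds}\Ent(P_sf)=-\sE(P_sf,\log P_sf),\qquad s>0 .
\end{equation}

A \emph{partition} is a finite family $U=(u_a)$ of non-negative measurable functions with $\sum_au_a=1$ and $\mu(u_a)>0$. It is \emph{admissible} if every $u_a$ belongs to $\sF_+$. For partitions $U=(u_a)$ and $V=(v_b)$, set $U\vee V=(u_av_b)$, $P_sU=(P_su_a)$, and
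\[
I(U)=\sum_a\Ent(u_a),\qquad
I(U;V)=\sum_{a,b}\langle u_a,v_b\rangle\log\frac{\langle u_a,v_b\rangle}{\mu(u_a)\mu(v_b)} .
\]
If $U$ is admissible, set $D(U)=\sum_a\sE(u_a,\log u_a)\ge0$. Summing \ref{MLS} over $a$ gives
\begin{equation}\label{e:mlsU}
I(U)\le rD(U)+\beta(r).
\end{equation}

\begin{lemma}\label{l:calc}
Let $U$ and $V$ be partitions.
\begin{enumerate}[(a)]
\item For $s\ge0$, we have $I(U;P_sV)=I(P_sU;V)\le I(P_sU)$.
\item If $U$ and $V$ are admissible, then so is $U\vee V$, and
\[
I(U\vee V)=I(U)+I(V)-I(U;V),\qquad D(U\vee V)=D(U)+D(V).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The equality in (a) holds because $P_s$ is symmetric and preserves $\mu$. Let $\Phi(x)=x\log x$. By Jensen's inequality,
\[
\mu(v_b)\,\Phi\Big(\frac{\langle P_su_a,v_b\rangle}{\mu(v_b)}\Big)\le\int\Phi(P_su_a)\,v_b\,d\mu .
\]
Summing over $a,b$ and subtracting $\sum_a\Phi(\mu(u_a))$ gives the inequality in (a).

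For (b), write $\log(u_av_b)=\log u_a+\log v_b$ and use $\sum_au_a=\sum_bv_b=1$. For either of the bilinear forms $B=\langle\cdot,\cdot\rangle$ and $B=\sE$, this gives
\[
\sum_{a,b}B(u_av_b,\log(u_av_b))=\sum_aB(u_a,\log u_a)+\sum_bB(v_b,\log v_b).
\]
The second choice is the identity for $D$. The first gives the identity for $I$, since
$\sum_{a,b}\Phi(\langle u_a,v_b\rangle)=I(U;V)+\sum_a\Phi(\mu(u_a))+\sum_b\Phi(\mu(v_b))$.
\end{proof}

\subsection{Extremal partitions}\label{s:extr}
The next lemma replaces the large constant $\beta(r)$ in \eqref{e:mlsU} by the information shared with one fixed partition.

\begin{lemma}\label{l:extr}
Assume \ref{MLS}, and let $r,\varepsilon>0$ and $\kappa\in(0,1)$. There is an admissible partition $U$ such that $I(U)\le\beta(\kappa r)/(1-\kappa)$ and
\begin{equation}\label{e:extr}
I(V)\le rD(V)+I(U;V)+\varepsilon\qquad\text{for every admissible }V .
\end{equation}
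\end{lemma}
\begin{proof}
Let $b$ be the supremum of $I-rD$ over all admissible partitions. It is finite by \eqref{e:mlsU}, and the trivial partition gives the value $0$. So there is an admissible $U$ with
\[
I(U)-rD(U)\ge\max(b-\varepsilon,0).
\]
By \eqref{e:mlsU}, $I(U)\le\kappa rD(U)+\beta(\kappa r)\le\kappa I(U)+\beta(\kappa r)$, which is the first assertion. For any admissible $V$,
\[
I(U\vee V)-rD(U\vee V)\le b\le I(U)-rD(U)+\varepsilon .
\]
By Lemma \ref{l:calc}(b), this is \eqref{e:extr}.
\end{proof}

\subsection{Existence of the heat kernel}\label{s:exist}
\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Fix $t>T(\beta)$ and $\kappa\in(0,1)$ with $\kappa^2t>T(\beta)$. For $j\ge0$, let $r_j=\kappa^j$, and let $U_j$ be given by Lemma \ref{l:extr} with $r=r_j$ and $\varepsilon=2^{-j}$. Then
\[
I(U_j)\le B_j:=\beta(r_{j+1})/(1-\kappa).
\]

For an admissible $V$, write $F_V(s)=I(P_sV)$. For every $j$ and $s>0$,
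\begin{align*}
-r_jF_V'(s)&=r_jD(P_sV)&&\text{(by \eqref{e:deriv})}\\
&\ge F_V(s)-I(U_j;P_sV)-2^{-j}&&\text{(by \eqref{e:extr})}\\
&\ge F_V(s)-F_{U_j}(s)-2^{-j}&&\text{(by Lemma \ref{l:calc}(a)).}
\end{align*}
Set $A_jg(s)=r_j^{-1}\int_0^se^{-(s-u)/r_j}g(u)\,du$. Integration yields
\begin{equation}\label{e:gron}
F_V(s)\le e^{-s/r_j}I(V)+A_jF_{U_j}(s)+2^{-j}.
\end{equation}

The operator $A_j$ preserves order, and $A_j1\le1$. For $i<j$, it maps $e^{-s/r_i}$ to a function bounded by $(1-\kappa^{j-i})^{-1}e^{-s/r_i}$. Let $c_m=\prod_{l=1}^m(1-\kappa^l)^{-1}$, so that $c_0=1$ and $c_m\uparrow c_\infty<\infty$. Define
\[
G_j(s)=B_0+\sum_{i=0}^{j-1}\big(2^{-i}+c_{j-1-i}B_{i+1}e^{-s/r_i}\big).
\]
The properties of $A_j$ just listed give
\begin{equation}\label{e:super}
B_{j+1}e^{-s/r_j}+A_jG_j(s)+2^{-j}\le G_{j+1}(s).
\end{equation}
We have $F_{U_0}\le B_0=G_0$, as $F_{U_0}$ is non-increasing. By induction, using \eqref{e:gron} with $V=U_{j+1}$ and \eqref{e:super}, we get $F_{U_j}\le G_j$ for all $j$. For an arbitrary admissible $V$, the same two inequalities now give $F_V(t)\le e^{-t/r_j}I(V)+G_{j+1}(t)$. Letting $j\to\infty$, we obtain
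\begin{equation}\label{e:unif}
I(P_tV)\le S:=B_0+2+\frac{c_\infty}{1-\kappa}\sum_{i\ge0}\beta(\kappa^2r_i)\,e^{-t/r_i}.
\end{equation}
The series converges because $\kappa^2t>T(\beta)$, and $S$ does not depend on $V$.

Let $W=(\one_{E_1},\dots,\one_{E_m})$ be a partition into Borel sets. For $\eta\in(0,1)$, the functions $(1-\eta)P_\eta\one_{E_a}+\eta/m$ form an admissible partition. Applying \eqref{e:unif} and letting $\eta\downarrow0$, we get $I(P_tW)\le S$. Hence, by Lemma \ref{l:calc}(a),
\[
\sum_{a,b}Q_t(E_a\times E_b)\log\frac{Q_t(E_a\times E_b)}{\mu(E_a)\mu(E_b)}\le S .
\]
Let $W$ run through a refining sequence that generates the Borel $\sigma$-field. Null sets can be discarded, since both marginals of $Q_t$ equal $\mu$. The densities of $Q_t$ on the corresponding finite $\sigma$-fields of $M\times M$ form a martingale under $\mu\otimes\mu$ that is bounded in $L\log L$. It therefore converges in $L^1$ to a density $p_t$ of $Q_t$. Fatou's lemma gives $\iint p_t\log p_t\,d\mu\,d\mu\le S$.
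\end{proof}

The example for part (b) is a discrete analogue of the Gaussian semigroups on the infinite torus studied in \cite{Ber}.

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Let $M=\prod_{i\ge2}\{1,\dots,i^2\}$ with the uniform product measure, and resample the $i$-th coordinate at rate $\gamma_i=T^{-1}\log i$. Then $\sE(f,g)=\sum_i\gamma_i\,\mu(\Cov_i(f,g))$, where the subscript indicates integration in the $i$-th coordinate alone. Subadditivity of entropy gives $\Ent(f)\le\sum_i\mu(\Ent_i(f))$. Moreover,
\[
\Ent_i(f)\le\Cov_i(f,\log f),\qquad \mu(\Ent_i(f))\le2\mu(f)\log i ,
\]
the first by Jensen's inequality. We use the first bound when $r\gamma_i\ge1$ and the second otherwise. This gives \ref{MLS} with $\beta(r)=1+2\sum_{2\le i<e^{T/r}}\log i$, for which $T(\beta)=T$.

For $t\le T$, the independent events $\{x_i=y_i\}$ have $Q_t$-probability at least $e^{-\gamma_it}\ge1/i$. Their $\mu\otimes\mu$-probability is $i^{-2}$. The Borel--Cantelli lemmas show that $Q_t\perp\mu\otimes\mu$.
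\end{proof}

\section{Processes that jump along the axes}
The positive assertions of Theorem \ref{t:axes} rest on an entropy inequality, which we prove in \S\ref{s:levy}. Parts (a) and (b) are treated in \S\ref{s:bdd} and \S\ref{s:dom}.

\subsection{An entropy inequality}\label{s:levy}
Set $h(\rho)=\int(1\wedge z^2\rho^{-2})\nu(z)\,dz$. The function $h$ is non-increasing, and $\rho^2h(\rho)$ is non-decreasing. With an absolute constant $c$,
\begin{equation}\label{e:psih}
c\,h(1/\xi)\le\psi(\xi)\le2h(1/\xi),\qquad\xi>0 .
\end{equation}
For the lower bound, write $\nu$ as a superposition of indicators of intervals $(-b,b)$ and use $1-u^{-1}\sin u\ge c(1\wedge u^2)$.

We call $\rho$ \emph{dyadic} if $\rho=2^{-j}$ for an integer $j\ge0$. For such $\rho$, let $E_\rho$ denote averaging over the dyadic cubes of side $\rho$. Set
\[
\sD_\nu(f)=\frac12\int(f(x)-f(y))\log\frac{f(x)}{f(y)}\,J_\nu(dx,dy).
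\]

\begin{lemma}\label{l:levy}
There is $C$, depending only on $d$, such that for every dyadic $\rho$ and every probability density $f$ on $\bT^d$ with $f$ and $1/f$ bounded,
\[
\Ent(f)\le\frac{C}{h(\rho)}\,\sD_\nu(f)+C\Ent(E_\rho f)+C .
\]
\end{lemma}
\begin{proof}
Let $Y$ be the real L\'evy process with exponent $\psi$. Let $\omega_\tau$ be the law on $\bR^d$ of $d$ independent copies of $Y_\tau$, and regard $f$ as periodic. The functional $\sD_\nu$ is convex and translation invariant, so $\sD_\nu(\omega_s*f)\le\sD_\nu(f)$. By \eqref{e:deriv},
\begin{equation}\label{e:l1}
\Ent(f)-\Ent(\omega_\tau*f)\le\tau\sD_\nu(f).
\end{equation}

The law of $Y_\tau$ is symmetric and unimodal \cite[\S 54]{Sat}, so it is a mixture of uniform laws on intervals $[-b,b]$, $b\ge0$. By \eqref{e:psih}, $\psi(\xi)\ge c\rho^2\xi^2h(\rho)$ for $0<\xi\le1/\rho$. Esseen's concentration inequality therefore gives
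\[
\bP(|Y_\tau|\le\rho)\le C\rho\int_0^{1/\rho}e^{-\tau\psi(\xi)}\,d\xi\le C(\tau h(\rho))^{-1/2}.
\]
Choose $\tau=C'/h(\rho)$ so that this is at most $1/(2d)$. Then $\omega_\tau=\frac12(\omega'+\omega'')$ for probability measures $\omega',\omega''$, where $\omega'$ is a mixture of the uniform laws $\lambda_R$ on boxes $R=\prod_i[-b_i,b_i]$ with all $b_i\ge\rho$. By convexity of $\Ent$, we have $\Ent(\omega_\tau*f)\le\frac12\Ent(\omega'*f)+\frac12\Ent(f)$. So \eqref{e:l1} implies
\[
\Ent(f)\le2\tau\sD_\nu(f)+\sup_R\Ent(\lambda_R*f).
\]
Every dyadic cube of side $\rho$ that meets $x+R$ lies in $x+2R$. Thus $\lambda_R*f\le2^dg$, where $g=\lambda_{2R}*E_\rho f$. Consequently,
\[
\Ent(\lambda_R*f)\le d\log2+2^d\int g\log_+g\,dx\le d\log2+2^d\big(\Ent(E_\rho f)+1\big).\qedhere
\]
\end{proof}

\subsection{Bounded perturbations}\label{s:bdd}
\begin{proof}[Proof of Theorem \ref{t:axes}(a)]
If $\int\nu<\infty$, then the jump rate is bounded and $Q_t$ charges the diagonal. Assume that $\int\nu=\infty$ and, after rescaling time, that $1\le a\le\Lambda$. Fix $t>0$ and a dyadic $\rho_0$ with $\int_{\rho_0}^\infty\nu>0$.

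For $m\ge\nu(\rho_0)$, replace $\nu$ by $\nu_m=\nu\wedge m$. Denote the corresponding objects by $h_m$, $P^m_s$ and $Q^m_s$, and put $h_m(0)=\int\nu_m<\infty$. The constants below may depend on $d,\Lambda,\nu,t,\rho_0$, but not on $m$ or $\rho$.

We construct the truncated process $X$ from a uniform point $X_0$ and an independent Poisson process $\Pi$. The points of $\Pi$ are $(s,i,z,w)\in[0,t]\times\{1,\dots,d\}\times\bR\times[0,\Lambda]$, with intensity $ds\,\nu_m(z)dz\,dw$ for each $i$. Such a point produces the jump $ze_i$ if $w\le a(X_{s-},X_{s-}+ze_i)$. Let $G$ be the event that for each $i$ there is a point with $s\le t/2$, $|z|>\rho_0$ and $w\le1$. Its probability does not depend on $m$, and it tends to $1$ as $\rho_0\to0$.

For $s\in[t/2,t]$ and $0\le\rho\le\rho_0$, write $X_s=X_0+B+Z$, where $B$ is the sum of the jumps with $|z|>\rho$ and $Z$ is the sum of the others. On $G$, the vector $B$ is a sum over a subset of $\Pi\cap\{|z|>\rho\}$ that contains, for each $i$, a point with $|z|>\rho_0$. Let $b<\infty$ be the supremum of the periodization of $\nu\one_{\{|z|>\rho_0\}}$. By the multivariate Mecke formula, the expected number of such subsets with sum in a Borel set $A\subset\bT^d$ is at most
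\[
(\Lambda tb)^d\,|A|\sum_{k\ge0}\frac{(d\Lambda t\,h_m(\rho))^k}{k!}.
\]
Hence, given $X_0$ and $G$, the law of $B$ on $\bT^d$ has a density bounded by $Ce^{Ch_m(\rho)}$. Taking $\rho=0$, we see that $X_s$ has a bounded density $u_s^x$ given $X_0=x$ and $G$, with
\begin{equation}\label{e:b1}
\Ent(u_s^x)\le C(1+h_m(0)).
\end{equation}

Next we estimate $Z$ by the forward--backward martingale argument of Lyons and Zheng (see \cite[\S 5.7]{FOT}). The compensator of $Z$ has the form $\int_0^sg(X_u)\,du$. Time reversal on $[0,s]$ preserves the law of the process and this integral, and it changes the sign of $Z$. So $2Z$ is the difference of two variables distributed as $Z-\int_0^sg(X_u)\,du$. It follows that
\[
\bE|Z|^2\le d\Lambda t\rho^2h_m(\rho).
\]

Let $\rho\le\rho_0$ be dyadic, and work conditionally on $G$. Given $X_0$, the dyadic cube of side $\rho$ containing $X_0+B$ has Shannon entropy at least $d\log(1/\rho)-C(1+h_m(\rho))$. The cube containing $X_s$ is its translate by $\rho W$, where $W\in\bZ^d$ and $|W|\le|Z|/\rho+\sqrt d$. By Gibbs' inequality, the Shannon entropy of $W$ is at most $C+\bE[|W|^2\mid G]\le C(1+h_m(\rho))$. Subadditivity of Shannon entropy now gives
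\begin{equation}\label{e:b2}
\int\Ent(E_\rho u_s^x)\,dx\le C(1+h_m(\rho)).
\end{equation}

Put $H(s)=\int\Ent\big(\frac12(1+u_s^x)\big)\,dx$. By the Markov property, $u_s^x=P^m_{s-t/2}u_{t/2}^x$. We combine \eqref{e:deriv}, Lemma \ref{l:levy} for $\nu_m$, \eqref{e:b1}, \eqref{e:b2} and the convexity of $\Ent$. For $s\in(t/2,t]$ and dyadic $\rho\le\rho_0$, we obtain
\[
H(s)\le C_1(1+h_m(0)),\qquad H(s)\le C_1(1+h_m(\rho))-\frac{C_1}{h_m(\rho)}H'(s).
\]
As $\rho$ decreases through the dyadic values, $h_m(\rho)$ increases from $h_m(\rho_0)\le h(\rho_0)$ towards $h_m(0)$, by a factor of at most $4$ at each step. So whenever $H(s)$ exceeds a suitable constant, we can choose $\rho$ with
\[
\frac{H(s)}{16C_1}\le h_m(\rho)\le\frac{H(s)}{4C_1},
\]
and then $H'(s)\le-H(s)^2/(32C_1^2)$. As $H$ is non-increasing, it follows that $H(t)\le C$.

The functions $(x,y)\mapsto u_t^x(y)$ are thus uniformly integrable in $m$. We have $Q_t^m\ge\bP(G)\,u_t^x(y)\,dx\,dy$, and $Q_t^m\to Q_t$ weakly by monotone convergence of forms. Hence the absolutely continuous part of $Q_t$ has mass at least $\bP(G)$. Letting $\rho_0\to0$ completes the proof.
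\end{proof}

\subsection{One-sided perturbations}\label{s:dom}
\begin{proof}[Proof of Theorem \ref{t:axes}(b)]
Assume \eqref{e:loglog} and $J\ge J_\nu$, and let $C$ be the constant of Lemma \ref{l:levy}. For small $r$, let $\rho$ be the largest dyadic number with $h(\rho)\ge C/r$. A probability density satisfies $\Ent(E_\rho f)\le d\log(1/\rho)$. So Lemma \ref{l:levy} and \eqref{e:chain} give \ref{MLS} with $\beta(r)=C(1+d\log(1/\rho))$. Since $r<C/h(2\rho)$, \eqref{e:psih} and \eqref{e:loglog} show that $T(\beta)=0$, and Theorem \ref{t:main} applies.

Now assume that \eqref{e:loglog} fails. By \eqref{e:psih} and the monotonicity of $h$, there are $A>0$ and integers $\ell_k\ge2$ such that
\begin{equation}\label{e:ell}
\ell_{k+1}\ge2\ell_k,\qquad h(2^{-4\ell_k^2})\le A\log\ell_k .
\end{equation}
Divide the binary places $\ell_k^2+1,\dots,2\ell_k^2$ into $\ell_k$ blocks of length $\ell_k$, called the blocks of level $k$. Let $\sigma_{k,i}:\bT^d\to\bT^d$ swap the digits of $x_1$ and $x_2$ in the $i$-th of these blocks. It is a measure preserving involution that moves each coordinate by at most $2^{-\ell_k^2}$. On the functions of finite energy, define
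\[
\sE(f,f)=\frac12\int(f(x)-f(y))^2\,dJ_\nu+\frac12\sum_k\sum_{i=1}^{\ell_k}\ell_k\|f\circ\sigma_{k,i}-f\|_2^2 .
\]
This is the increasing limit of the bounded forms $\sE^{(m)}$ that keep only the jumps with $|z|>1/m$ and the swaps of levels at most $m$. Its domain contains the Lipschitz functions.

To check regularity, let $f$ be bounded and of finite energy, and let $f_k$ be its mollification at scale $2^{-3\ell_k^2}$. Mollification does not increase the first term of $\sE$. A swap of level at most $k$ is a translation on each dyadic cube of side $2^{-2\ell_k^2}$, so it commutes with the mollification outside a set of measure $C2^{-\ell_k^2}$. A swap of level $l>k$ changes $f_k$ by at most $C2^{3\ell_k^2-\ell_l^2}\le C2^{-\ell_l^2/4}$. Therefore
\[
\sE(f_k,f_k)\le\sE(f,f)+C\ell_k^22^{-\ell_k^2}+C\sum_{l>k}\ell_l^22^{-\ell_l^2/2}.
\]
As $f_k\to f$ in $L^2$, it follows that $f_k\to f$ in the form norm. Thus $\sE$ is regular, and its jumping measure is at least $J_\nu$.

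Fix $t\le1/(8A)$. Let $S_k$ be the set of pairs $(x,y)$ such that, in some block of level $k$, the digits of $x_1$ agree with those of $y_1$ or with those of $y_2$. Its Lebesgue measure is at most $2\ell_k2^{-\ell_k}$, which is summable. To prove that $Q_t$ is singular, it suffices to show that $Q_t(S_k)\to1$. Since $S_k$ is a finite union of products of cubes, we may work with the process of $\sE^{(m)}$, provided that our bounds are uniform in large $m$. This process is driven by independent Poisson clocks. Given the clocks and the jump sizes, its position is uniform at all times.

Write $\ell=\ell_k$, $\rho=2^{-4\ell^2}$ and $\eta=2^{-3\ell^2}$. Call a jump $ze_1$ or $ze_2$ \emph{large} if $|z|>\rho$, and \emph{small} otherwise. By \eqref{e:ell}, large jumps occur at rate at most $2A\log\ell$. Each of the following events, which refer to the time interval $[0,t]$, has probability tending to $1$ as $k\to\infty$.
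\begin{enumerate}[(i)]
\item There are at most $\frac12\log\ell$ large jumps, and their times are at least $1/\ell$ apart from each other and from $0$. Indeed, their number is Poisson with mean at most $\frac14\log\ell$, and a short gap has probability $O(\ell^{-1}\log^2\ell)$.
\item At time $0$ and just after each large jump, the first two coordinates are at distance at least $4\eta$ from $2^{-2\ell^2}\bZ$. This fails with probability $O(2^{-\ell^2}\log\ell)$.
\item The partial sums of the small jumps in either coordinate stay in $[-\eta,\eta]$. By Doob's inequality, this fails with probability at most $2t\rho^2h(\rho)/\eta^2$.
\item The swaps of levels above $k$ move either coordinate by at most $\eta$ in total. This fails with probability at most $t\eta^{-1}\sum_{l>k}\ell_l^22^{-\ell_l^2}$.
\end{enumerate}
Swaps of levels at most $k$ move the coordinates by multiples of $2^{-2\ell^2}$. So on (ii)--(iv), no small jump alters any of the first $2\ell^2$ digits. The blocks of level $k$ are then changed only by their own swaps and by large jumps.

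Follow the initial content of the $i$-th block of $x_1$. It passes between the two coordinates at rate $\ell$. We say that it \emph{survives} if at each large jump it lies in the coordinate that does not jump. Condition on the large jumps and assume (i). Over a time of at least $1/\ell$, either parity of the number of swaps has probability at least $\frac12(1-e^{-2})>e^{-1}$. Hence the $\ell$ blocks survive independently, each with probability at least $\ell^{-1/2}$. With probability tending to $1$, one of them survives. On (ii)--(iv), this implies $(X_0,X_t)\in S_k$.
\end{proof}

\section{Instability}
The forms in Theorem \ref{t:unstable} are infinite products. We analyse one factor in \S\ref{s:cards} and assemble the examples in \S\ref{s:prod}.

\subsection{A shuffling chain}\label{s:cards}
For $k\ge1$, set $n=2^k$ and $N=n^{n^2}$. Let $V_k=\{1,\dots,N^3\}^N$, with uniform measure $\pi_k$. We view a point of $V_k$ as a row of $N$ cards, each bearing a symbol, and we divide the positions into $n$ piles of equal size. Consider the Markov chain with the following moves.
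\begin{itemize}
\item At rate $n$, independently for each pile, the cards of that pile are \emph{refreshed}: they receive independent uniform symbols.
\item At rate $\theta n$, all the cards are \emph{shuffled} by a uniform permutation.
\end{itemize}
The chain is $\pi_k$-symmetric, and its total jump rate is at most $(1+\theta)4^k$. Let $Q_t^k$ be its stationary joint law at times $0$ and $t$. Let $\Sigma_k$ be the set of pairs of rows that have a symbol in common, so that
\begin{equation}\label{e:common}
\pi_k\otimes\pi_k(\Sigma_k)\le1/N .
\end{equation}

\begin{lemma}\label{l:cards}
Let $t>0$.
\begin{enumerate}[(a)]
\item If $\theta<1$, then $\sum_k\|Q_t^k-\pi_k\otimes\pi_k\|<\infty$.
\item If $\theta\ge1$, then $\liminf_kQ_t^k(\Sigma_k)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The shuffles divide $[0,\infty)$ into epochs. Call an epoch \emph{complete} if every pile is refreshed during it. Distinct epochs are complete independently, each with probability
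\[
\alpha_n=\prod_{j=1}^n\frac{j}{j+\theta}.
\]
We have $\alpha_n\ge(en)^{-\theta}$ for all $\theta$, and $\alpha_n\le1/(n+1)$ for $\theta\ge1$.

(a) If a complete epoch ends by time $t$, then given the clocks, $X_t$ is uniform and independent of $X_0$. Let $m=\lfloor\theta nt/2\rfloor$. The probability of fewer than $m$ shuffles by time $t$ is $O(1/n)$. Thus
\[
\|Q_t^k-\pi_k\otimes\pi_k\|\le O(1/n)+\exp\big(-m(en)^{-\theta}\big),
\]
which is summable in $k$.

(b) Let $m=\lceil2\theta nt\rceil$, and take $k$ so large that $m<n^2$. With probability at least $e^{-2\theta t}-o(1)$, the number $m'$ of epochs meeting $[0,t]$ is at most $m$ and none of them is complete. Condition on such clocks, and select in each of these epochs a pile that is not refreshed.

Let $L$ be the number of cards that lie in the selected pile in all $m'$ epochs. The arrangements of the cards after the successive shuffles are independent and uniform. So $\bE L=Nn^{-m'}\ge n$, and $L$ is a sum of indicators with non-positive pairwise covariances. By Chebyshev's inequality, $\bP(L=0)\le1/\bE L\le1/n$. Finally, $L\ge1$ implies $(X_0,X_t)\in\Sigma_k$.
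\end{proof}

\subsection{The product forms}\label{s:prod}
\begin{proof}[Proof of Theorem \ref{t:unstable}]
Let $\sE^\theta$ be the product of the above chains, so that $Q_t=\bigotimes_kQ_t^k$. Its jumping measure has the form $J_0+\theta J_1$, and its domain does not depend on $\theta$.

Let $\theta<1$. By Lemma \ref{l:cards}(a), $Q_t$ is the limit in total variation of the measures $\bigotimes_{k\le j}Q_t^k\otimes\bigotimes_{k>j}(\pi_k\otimes\pi_k)$. These are absolutely continuous, and hence so is $Q_t$. Now let $\theta\ge1$. By Lemma \ref{l:cards}(b), \eqref{e:common} and the Borel--Cantelli lemmas, $\limsup_k\Sigma_k$ has full measure for $Q_t$ and measure zero for $\mu\otimes\mu$.

Each $|V_k|$ is a power of $2$. Let $D_k=\sum_{l\le k}\log_2|V_l|$, and encode $V_k$ by the binary places $D_{k-1}+1,\dots,D_k$. This identifies $\prod_kV_k$ with $\bT$ up to null sets. A move of the $l$-th chain has length at most $2^{-D_{l-1}}$, so Lipschitz functions have finite energy.

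To see that they form a core, let $f$ depend on finitely many factors. For large $k$, modify $f$ on one dyadic interval of length $2^{-D_k}$ next to each discontinuity, by linear interpolation, to obtain a Lipschitz function $f_k$. Then $f-f_k$ is uniformly bounded and supported on a set of measure $C2^{-D_k}$. For $l\ge k+2$, a move of the $l$-th chain preserves each of these intervals and changes $f-f_k$ by at most $C2^{D_k-D_{l-1}}$. Hence
\[
\sE^\theta(f-f_k,f-f_k)\le C2^{-D_k}\Big(\sum_{l\le k+1}4^l+\sum_{l\ge k+2}4^{l+D_k-D_{l-1}}\Big)\longrightarrow0 .
\]
This proves the assertion for jump processes.

For the strongly local example, write the form of the $k$-th chain as a sum over edges, $\sum_{e=\{x,y\}}c_e^\theta(f(x)-f(y))^2$, where $c_e^\theta>0$ is affine in $\theta$. Replace each edge by a unit interval to obtain a compact connected metric graph $M_k$, with normalized length measure $\lambda_k$. Put $\delta=n^{-6}$ and equip $M_k$ with
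\[
\mu_k=\frac{\pi_k+\delta\lambda_k}{1+\delta},\qquad
\sE_k^\theta(f,f)=\frac1{1+\delta}\sum_ec_e^\theta\int_e|f'|^2 ,
\]
defined on the continuous functions that are $H^1$ on each edge. Let $\xi$ be the associated diffusion started from $\mu_k$, and let $\widehat Q_t^k$ be the law of $(\xi_0,\xi_t)$. The domain embeds in $C(M_k)$, so the semigroup maps $L^2$ to $L^\infty$, and $\widehat Q_t^k\ll\mu_k\otimes\mu_k$.

Let $A_s$ be the time spent by $\xi$ in $V_k$ up to time $s$. Harmonic extension from $V_k$ is linear on the edges. So by \cite[Theorem 6.2.1]{FOT}, the time change of $\xi$ by the inverse of $A$ is the $k$-th chain $X$. Almost surely on $\{\xi_t\in V_k\}$, we have $\xi_t=X_{A_t}$. By stationarity,
\[
\bP(\xi_0\notin V_k)=\bP(\xi_t\notin V_k)\le\delta,\qquad \bP(t-A_t>\sqrt\delta)\le t\sqrt\delta .
\]
Moreover, $X$ jumps during $[t-\sqrt\delta,t]$ with probability at most $(1+\theta)n^2\sqrt\delta$. Therefore $\|\widehat Q_t^k-Q_t^k\|=O(2^{-k})$.

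Since also $\|\mu_k-\pi_k\|\le\delta$, Lemma \ref{l:cards} and \eqref{e:common} remain true for $\widehat Q_t^k$ and $\mu_k$. The product of the forms $\sE_k^\theta$ on $\prod_kM_k$ is strongly local and affine in $\theta$. The argument given for the chains shows that it satisfies (a) and (b).
\end{proof}

\end{document}
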